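\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}

\begin{document}
\title[Canonical embeddings of bounded dimension]{Tropicalized quartics with few modifications and canonical embeddings of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahn, Markwig, Ren and Tyomkin realized every maximal tropical curve of genus $3$, other than the skeleta of hyperelliptic curves, as a faithfully tropicalized quartic. They used up to three modifications of the plane. We prove that one modification suffices, apart from two explicit families which need exactly two.

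We then extend their existence theorem to every genus $g\ge3$, with an ambient dimension that does not depend on $g$: fifteen canonical sections always suffice.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and context}
Sections of a line bundle on a curve over a valued field define a piecewise linear map on its minimal skeleton. We call this tropicalization \emph{faithful} if it is injective on the skeleton and preserves lengths, the image being measured by lattice length.

If the degree is unrestricted, Mumford curves have faithful tropicalizations in dimension three \cite{GJ}. If the dimension is unrestricted, every line bundle of degree at least $3g-1$ on a curve of genus $g\ge2$ gives one \cite{KY}. Neither result covers the canonical bundle. In fact, smooth tropical quartics in $\RR^2$ miss an open set of tropical curves of genus $3$ \cite{BJMS}.

Following Hahn, Markwig, Ren and Tyomkin \cite{HMRT}, we call a tropical curve \emph{maximal} if it is trivalent and all its vertices have genus $0$. It is \emph{realizably hyperelliptic}, or \emph{rh}, if it is the skeleton of a hyperelliptic curve. Their main theorem realizes every maximal non-rh curve of genus $3$ as a faithfully tropicalized quartic on a tropical plane in $\RR^n$, with $n\le5$. They also prove that no maximal rh curve of genus $3$ has such a realization.

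\subsection{The question}
For a tropical curve $\Gamma$, let $n(\Gamma)$ be the least $n$ such that some curve with minimal skeleton $\Gamma$ has $n+1$ canonical sections whose tropicalization
\[\Gamma\longrightarrow\RR^{n+1}/\RR(1,\dots,1)\cong\RR^n\]
is faithful. In genus $3$, the number of linear modifications of the plane needed to embed $\Gamma$ is $n(\Gamma)-2$. \emph{How large can $n(\Gamma)$ be?}

Morrison \cite[Research Project 15]{Mor} asked which graphs occur on tropical planes in $\RR^n$ for a given $n$, and in particular whether the lollipop graph of genus $3$ occurs for $n=3$ or $n=4$. Sukenaga \cite{Suk} proved that this graph is not the skeleton of a smooth tropical complete intersection in $\RR^3$, and left $\RR^4$ open.

\subsection{The results}
A \emph{lollipop} is a loop together with a bridge, its \emph{stick}. We name the five maximal types of genus $3$ as in \cite{BJMS}, and use one letter for an edge and its length.
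\begin{itemize}
\item[(000)] The complete graph $K_4$.
\item[(020)] Edges $a,b$ from $u$ to $v$, edges $a',b'$ from $u'$ to $v'$, and $c=uu'$, $d=vv'$.
\item[(111)] Edges $a,b$ from $u$ to $v$, edges $c=uw$, $d=vw$, and a lollipop at $w$.
\item[(212)] Edges $c,d$ from $u$ to $v$, and a lollipop at each of $u,v$.
\item[(303)] Three lollipops at one vertex. This is the lollipop graph.
\end{itemize}
The three middle types are rh exactly when $c=d$, so we always assume $c<d$.

\begin{theorem}\label{thm:three}
Let $\Gamma$ be a maximal non-rh tropical curve of genus $3$. If $\Gamma$ has type $(303)$, or has type $(212)$ with $d>4c$, then $n(\Gamma)=4$. In all other cases $n(\Gamma)\le3$. These bounds are achieved by plane quartics whose entire tropicalization consists of $\Gamma$ with trees attached.
\end{theorem}

For maximal curves and faithfully tropicalized quartics, this answers Morrison's question in genus $3$ for all $n\ge3$.

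\begin{theorem}\label{thm:all}
Every maximal non-rh tropical curve $\Gamma$ of genus $g\ge3$ satisfies $n(\Gamma)\le14$. In particular, if $g\ge15$, then $\Gamma$ is faithfully tropicalized in $\RR^{g-1}$ by a basis of canonical sections, without any modification.
\end{theorem}

The best constant in Theorem~\ref{thm:all} therefore lies between $4$ and $14$. We do not determine it. Theorem~\ref{thm:all} also makes no claim about the part of the tropicalization outside the skeleton. Without maximality there is no bound independent of the genus (Remark~\ref{rem:star}).

We construct piecewise linear functions directly and lift them afterwards. M\"oller, Ulirsch and Werner \cite{MUW} decide when a single function lifts, but liftable functions need not all lift to one curve \cite{CDI}. Proposition~\ref{prop:lift} deals with this. Theorem~\ref{thm:three} is proved in Sections~\ref{sec:quartics} and~\ref{sec:obstructions}, and Theorem~\ref{thm:all} in Section~\ref{sec:higher}.

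\section{Preliminaries}

\subsection{Tropical canonical sections}
We work over the field $K=\CC((t^{\RR}))$ of Hahn series, so that all real edge lengths are allowed. Let $\Gamma$ be maximal of genus $g\ge2$. Cycles are simple, functions are continuous and piecewise linear with integer slopes, and slopes at a point are outgoing.

Let $X$ be a curve with minimal skeleton $\Gamma$, and let $\omega\ne0$ be a canonical section. On the annulus of an edge write $\omega=\varphi\,dz/z$ and put $\trop\omega=\val\varphi$. This sign is opposite to that of \cite{HMRT,MUW}. If $f=\trop\omega$, the zeros of $\omega$ retract to the divisor
\[D_f(x)=\operatorname{valence}(x)-2-(\text{sum of the slopes of $f$ at }x),\]
whose points we call the \emph{zeros} of $f$. The inequality $D_f\ge0$ says that $f$ is concave on edges and that its slopes at each vertex have sum at most $1$. Summing over a sublevel set shows that all slopes then have absolute value at most $2g-2$.

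A tuple $(f_0,\dots,f_n)$ preserves lengths exactly when the differences of its slopes have greatest common divisor $1$ on every linear segment. Call $f$ \emph{realizable} if it equals $\trop\omega$ for some $(X,\omega)$ over a complete algebraically closed valued extension of the trivially valued field $\CC$. We use two known theorems, stated here for maximal curves.

\begin{theorem}[{\cite[Theorem 6.3]{MUW}}]\label{thm:muw}
A function $f$ is realizable if and only if $D_f\ge0$ and the following two conditions hold.
\begin{enumerate}
\item Every horizontal segment $e$ lies on a cycle on which $f\le f(e)$.
\item Every vertex $v$ with slopes $(p+q+1,-p,-q)$, where $p,q\ge1$, lies on a cycle on which $f\le f(v)$.
\end{enumerate}
\end{theorem}

The vertices in (2) are the inconvenient vertices of \cite{MUW}; see \cite[Proposition 3.20]{Dup} for their description by slopes.

\begin{theorem}[\cite{ABBR}]\label{thm:abbr}
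The curve $\Gamma$ is rh if and only if it has an isometric involution whose quotient is a tree, and no vertex meets three bridges.
\end{theorem}

\subsection{Lifting several sections to one curve}
Write $\Gamma=(G,\ell)$, where $\ell$ is the vector of edge lengths. Fix a sequence $\ell_k\to\ell$ such that the entries of each $\ell_k$ are linearly independent over $\mathbb Q$. We may pass to a subsequence finitely many times. Identify $\Gamma_k=(G,\ell_k)$ with $\Gamma$ by rescaling the edges. A function on $\Gamma$ is \emph{robust} if it is a uniform limit of realizable functions on the $\Gamma_k$.

\begin{proposition}\label{prop:lift}
There is a curve $X$ over $K$ with minimal skeleton $\Gamma$ such that every robust function is the tropicalization of a canonical section of $X$.
\end{proposition}

\begin{proof}
There is a unique stable curve with dual graph $G$. Consider its universal deformation over $R=\CC[[t_e:e\in E(G)]]$, with equation $zz'=t_e$ at the node $e$. The sections of the dualizing sheaf form a free $R$-module of rank $g$, compatibly with base change. At the node $e$ they have expansions
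\[\Big(a_{e,0}+\sum_{i>0}(a_{e,i}z^i+a_{e,-i}z'^{\,i})\Big)\frac{dz}z,\]
where the $a_{e,i}$ are $R$-linear forms on this module. Every curve with skeleton $(G,\ell')$ is a base change of this family with $\val t_e=\ell'_e$. In the arc length $s$ on $e$,
\begin{equation}\label{eq:laurent}
\trop\omega(s)=\min_{0\le i\le2g-2}\big\{\val a_{e,i}(\omega)+is,\ \val a_{e,-i}(\omega)+i(\ell'_e-s)\big\}.
\end{equation}
List the finitely many forms in \eqref{eq:laurent} as $a_\nu$. For each minimal dependent subset choose a relation $\sum r_\nu a_\nu=0$ with $r_\nu\in R$. For $r\in R$ let $v_{\ell'}(r)$ be the least $\ell'$-weight of a monomial of $r$. This is continuous in $\ell'$. For $\ell'=\ell_k$, distinct monomials have distinct weights, so $\val r=v_{\ell_k}(r)$ under every such base change.

Suppose that $\trop\omega_k\to f$. The vectors $(\val a_\nu(\omega_k))_\nu$ are bounded below, so a subsequence converges to a vector $x$ with entries in $\RR\cup\{\infty\}$. For each relation, $\min_\nu(v_\ell(r_\nu)+x_\nu)$ is infinite or attained twice, since this condition is closed.

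Define $X$ by $t_e=c_et^{\ell_e}$ with general $c_e\in\CC^*$. Then the $r_\nu$ and the nonzero minors of the matrix of the $a_\nu$ have the valuations given by $v_\ell$. The chosen relations are therefore the circuits of the $a_\nu$ over $K$. Circuits form a tropical basis of a linear space \cite[Section 4.4]{MS}, so $x=(\val a_\nu(\omega))_\nu$ for a section $\omega$ on $X$. By \eqref{eq:laurent}, $\trop\omega=f$.
\end{proof}

Adding a section of very large valuation does not change $\trop\omega$. Hence any $n+1\ge g$ robust functions have lifts that span the space of canonical sections. If $g=3$ and $\Gamma$ is non-rh, these lifts embed $X$ as a quartic in a plane in $\PP^n$.

\subsection{Local sections and distance functions}
Deleting the open bridges of $\Gamma$ leaves its \emph{pieces}. A piece is a single vertex or a \emph{block}, that is, a bridgeless graph containing a cycle. A vertex of a block that lies on a bridge is a \emph{port}.

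A \emph{local section} on a piece consists of a function and a nonzero integer \emph{bridge slope} for each adjacent bridge. We require the function to be a uniform limit of functions on the corresponding pieces of the $\Gamma_k$ which, with these bridge slopes, satisfy the conditions of Theorem~\ref{thm:muw} at every point of the piece.

A bridge slope may be lowered to any nonzero integer. Since every cycle lies in one piece, local sections can also be glued. If we join them by concave, nowhere horizontal functions on the bridges with the given end slopes, and adjust additive constants, we obtain a robust function.

We write $\Delta_A$ for the distance from a subset $A$.

\begin{lemma}\label{lem:dist}
Let $Q$ be a set of ports of a block $B$, and let $f\colon B\to\RR$ have slopes $0,\pm1$. Suppose that every point $x\notin Q$ with no negative slope lies on a cycle on which $f\le f(x)$. Then $f$ is a local section with bridge slope $-1$ on $Q$ and $1$ at the other ports.
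\end{lemma}

\begin{proof}
We have $f=\min_\sigma(c_\sigma+\Delta_\sigma)$, where $\sigma$ runs over the cycles and the points of $Q$, and $c_\sigma=\max_\sigma f$. One inequality holds because $f$ is $1$-Lipschitz. For the other, descend with slope $-1$ for as long as possible.

Use the same formula on $\Gamma_k$. Each term satisfies the slope inequalities, and taking a minimum preserves them. A horizontal segment lies on a cycle $\sigma$ at height $c_\sigma$, and the function is at most $c_\sigma$ on $\sigma$. Condition (2) is vacuous.
\end{proof}

A \emph{tent} on an edge of length $\lambda$ is a function $\min(\alpha+s,\alpha'+\lambda-s)$. Its \emph{offset} is the difference of its end values, and determines the position of its maximum. Two tents with different offsets embed the edge in $\RR^2$: the image runs along at most three consecutive sides of a rectangle.

\section{Constructing quartics with few modifications}\label{sec:quartics}

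\subsection{Rays and lollipops}
Let $f=(f_0,\dots,f_n)$ be a tuple of robust functions, and put $J(x)=\{j:D_{f_j}(x)>0\}$. Form $\Gamma^+$ by attaching the orthant $\RR_{\ge0}^{J(x)}$ at each point $x$, and extend $f$ to it by translation. We will show that our tuples are injective on $\Gamma^+$ modulo the diagonal.

This controls the whole tropicalized quartic. On an open unit disc of $X^{\rm an}\setminus\Gamma$ attached at $x$, with coordinate $\zeta$, the $j$-th tropical coordinate is $f_j(x)+\sum\val(\zeta-\alpha)$. The sum runs over the zeros $\alpha$ of $\omega_j$ in the disc. So the discs at $x$ map into the orthant at $x$. If $|J(x)|=1$, their image is a ray. If $J(x)=\{i,j\}$ and $D_{f_i}(x)=1$, their image is a path on which the $i$-th coordinate increases strictly, with rays in the $j$-th direction attached. This is again a tree. These are the only cases below, except at the center of type (303).

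For two tents with different offsets, the rays at their interior maxima point away from the embedded edge and do not meet each other.

We extend a function with bridge slope $-1$, $1$ or $2$ over a lollipop as follows. It is linear on the stick. On the loop, of length $\lambda$, it equals its value at the loop's vertex plus, respectively,
\[0,\qquad\min(s,\lambda-s),\qquad\min(2s,\lambda-s).\]
These are local sections. Suppose that one function has slope $1$, one has slope $2$, and the remaining ones have slope $-1$. Subtract one of the latter from the first two, and put the loop's vertex at the origin. The stick then lies in the negative quadrant. The loop is the triangle with vertices $(0,0)$, $(\lambda/2,\lambda/2)$, $(\lambda/3,2\lambda/3)$, and has rays in the directions $(1,0)$ and $(0,1)$ at the last two. Thus the lollipop and its rays are embedded, and the lengths of the stick and the loop are preserved.

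\subsection{The upper bounds in Theorem~\ref{thm:three}}
Each formula below satisfies Theorem~\ref{thm:muw}, also for nearby edge lengths, and so defines a robust function. On every linear segment of a block, one function has slope $0$ and another has slope $\pm1$. Only injectivity on $\Gamma^+$ remains to be checked.

\begin{proposition}
Curves of types $(000)$ and $(020)$ satisfy $n(\Gamma)\le3$.
\end{proposition}

\begin{proof}
We use the distances from four cycles that cover each edge twice. No function has a zero on its own cycle. Hence $\min_jf_j=0$ on $\Gamma^+$, which removes the ambiguity of the diagonal.

In type (000) take the four triangles. The set of positive coordinates determines the vertex or open edge over which a point lies. The two functions that are positive on an edge are tents vanishing at opposite ends, so their offsets differ.

In type (020) take $f_0=\Delta_{ab}$, $f_1=\Delta_{a'b'}$, $f_2=\Delta_{aca'd}$ and $f_3=\Delta_{bcb'd}$. The positive coordinates determine the vertex or open edge, except for the pairs $\{u,v\}$, $\{u',v'\}$ and $\{c,d\}$. The edge $c$ is the only shortest path between $ab$ and $a'b'$. So $f_0+f_1=c$ on the closed edge $c$, which carries no zeros, and $f_0+f_1>c$ over the closed edge $d$. This separates the three pairs. On $c$ and $d$, the two tents vanish at opposite ends. On each other edge, exactly one of the two tents has offset zero.
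\end{proof}

\begin{proposition}
Curves of type $(111)$ satisfy $n(\Gamma)\le3$.
\end{proposition}

\begin{proof}
Assume $b\le a$. On the block $abcd$ take
\[f_0=\min(\Delta_{ab},c),\quad f_1=\Delta_w,\quad f_2=\Delta_{bcd},\quad
f_3=\begin{cases}\Delta_{acd}&\text{if }d\le b+c,\\ \Delta_{ab}&\text{if }d>b+c,\end{cases}\]
with bridge slopes $2,-1,1,-1$. Over the block, $\min(f_0,f_2)=0\le f_1$, whereas $\min(f_0,f_2)>f_1$ over the rest of the curve. So it suffices to treat the part of $\Gamma^+$ over the block. There $\min(f_2,f_3)=0$, and we may ignore the diagonal.

We have $f_2>0$ exactly over the open edge $a$. On it $f_2$ has offset zero, while $f_1(u)<f_1(v)$.

Suppose that $d\le b+c$. The condition $f_3>0=f_0$ singles out the open edge $b$, which is embedded by $f_1,f_3$. The pair $(f_0,f_1)$ equals $(s,c-s)$ on $c$ and $(\min(s,c),d-s)$ on $d$. These paths meet only at $w$. The remaining rays are those of $f_0$ at $(c,d-c)$, of $f_3$ at $w$, and possibly of $f_1$ at $(0,d)$. They meet nothing else.

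Suppose that $d>b+c$. The pair $(f_1,f_3)$ equals $(c-s,s)$ on $c$ and $(c+s,0)$ on $b$. On $d$ it consists of tents vanishing at opposite ends, and over the open edge both are positive with sum greater than $c$. The rays at $v$ and $w$ run outward along the axes. The ray of $f_0$ uses a further coordinate.
\end{proof}

\begin{proposition}\label{prop:212}
Curves of type $(212)$ satisfy $n(\Gamma)\le4$, and $n(\Gamma)\le3$ if $d\le4c$.
\end{proposition}

\begin{proof}
On the middle cycle take $f_0=0$, $f_1=\min(\Delta_u,c)$ and $f_2=\min(\Delta_v,c)$. Their bridge slopes at $(u,v)$ are $(1,1)$, $(-1,2)$ and $(2,-1)$. Use the coordinates $(f_1-f_0,f_2-f_0)$, and let $s$ be arc length from $u$. The edge $c$ maps to $(s,c-s)$, and $d$ maps to $(\min(s,c),\min(d-s,c))$. The two rays on $d$ leave the square $[0,c]^2$ in the positive coordinate directions. Over the lollipop at $u$ we have $f_1<f_0,f_2$, and over the other one $f_2<f_0,f_1$. So the triple is injective, except that for $d>2c$ it contracts the segment
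\[I=\{c\le s\le d-c\}\subset d.\]

We add functions with bridge slopes $(-1,-1)$, and only need to embed $I$ with its new rays. If $2c<d\le4c$, add the function that equals $s$ on $c$ and $\min(s,\,c+2(d-s))$ on $d$. Its slopes at $v$ are $(2,-1,-1)$. It has slope $1$ on $I$, because its maximum is at $s=(c+2d)/3\ge d-c$. If $d>4c$, add $\Delta_u$ and $\Delta_v$, which are tents on $d$ with different offsets.
\end{proof}

\begin{proposition}
Curves of type $(303)$ satisfy $n(\Gamma)\le4$.
\end{proposition}

\begin{proof}
Let $f_0,\dots,f_4$ vanish at the center and have the slopes
\[(2,-1,-1),\quad(-1,2,-1),\quad(-1,-1,2),\quad(-1,1,1),\quad(1,-1,1)\]
there. Let the slope of $f_4$ change to $-1$ halfway along the third stick. Each lollipop is embedded with its rays; for the third one, note that omitting $f_4$ contracts only the ray of $f_4$. The largest of $f_0,f_1,f_2$ identifies the lollipop. The inequality $\min(f_0,f_1,f_2)<\max(f_3,f_4)$ holds over all points except the center, and fails on the orthant at the center. This proves injectivity on $\Gamma^+$.

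At the center, each of $f_0,f_1,f_2$ has one zero. On the central component, the reduction of the corresponding section has double poles without residue at two nodes and vanishes at the third. If these nodes are $0,\infty,1$, it is a multiple of $d(z+1/z)$, so its other zero is the harmonic conjugate $-1$. The three harmonic conjugates of three points are distinct. Hence the discs at the center contribute just three rays.
\end{proof}

\section{Obstructions to embeddings in small dimension}\label{sec:obstructions}

Consider a lollipop in a curve of genus $3$ and a realizable function $f$. Let $\sigma$ be the slope of $f$ at the loop's end of the stick, directed towards the loop. Then $f$ has $\sigma+1$ zeros on the closed loop, out of four in total. Theorem~\ref{thm:muw} excludes $\sigma=0$, so $\sigma\in\{-1,1,2,3\}$. If $\sigma=-1$, concavity makes $f$ constant on the loop.

A faithful tuple must contain a function with $\sigma=2$, since otherwise all slope differences there are even. This function has at most one zero elsewhere, so it is constant on every other loop. The tuple must also contain a second function that is nonconstant on the loop, since a circle does not embed in a line.

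\begin{lemma}\label{lem:303}
Curves of type $(303)$ satisfy $n(\Gamma)\ge4$.
\end{lemma}

\begin{proof}
The three loops require three different functions with $\sigma=2$. None of them can be the second function for another loop. A function has at least two zeros on each loop where it is nonconstant, so it is the second function for at most two loops. Hence at least five functions are needed.
\end{proof}

\begin{lemma}\label{lem:212}
Curves of type $(212)$ with $d>4c$ satisfy $n(\Gamma)\ge4$.
\end{lemma}

\begin{proof}
By concavity, all bridge slopes at $u$ and $v$ are at least $-1$. Suppose that $f$ is nonconstant on the loop attached at $u$. Its bridge slope at $u$ is then at least $1$, so $f$ is concave on the middle cycle cut open at $v$. Its two slopes along this cycle at $v$ have sum at most $2$. Up to a constant, it therefore equals $\min(\Delta_v,h)$ on the cycle, for some $h\ge0$. If $\sigma=2$, it must bend at $u$, which forces $h=c$. The same statements hold with $u$ and $v$ exchanged.

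Suppose that four functions are faithful. Two of them restrict to $\min(\Delta_v,c)$ and $\min(\Delta_u,c)$. These are constant on the segment $I$ of Proposition~\ref{prop:212}. We claim that a third function is constant on $I$. If some function is nonconstant on both loops, it is concave around the middle cycle, hence constant there. Otherwise the remaining two are $\min(\Delta_v,h)$ and $\min(\Delta_u,h')$. If $h,h'>c$, all four slopes on the edge $c$ are odd, which is impossible. So $h\le c$ or $h'\le c$, proving the claim.

The fourth function $f$ must then be an isometry on $I$. Orient the cycle from $u$ to $v$ along $d$ and back along $c$. By symmetry, assume that $f$ has slope $1$ on $I$. Going around the cycle, its slope can increase only at $u$ and $v$, by at most $2$ each time. The slope is thus at least $1$ for $0\le s\le d-c$, at least $-1$ on $c$, and at least $-3$ on the rest of $d$.

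The value $-3$ would give the outgoing slopes $(3,-1,-1)$ at $v$. This violates Theorem~\ref{thm:muw}(2), because $f$ exceeds $f(v)$ on the only cycle through $v$. Integrating around the cycle now gives $0\ge(d-c)-2c-c$, contrary to $d>4c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Lift the tuples of Section~\ref{sec:quartics} by Proposition~\ref{prop:lift}. The lower bounds are Lemmas~\ref{lem:303} and~\ref{lem:212}.
\end{proof}

\begin{remark}\label{rem:star}
Attach $g\ge4$ lollipops to one vertex of genus $0$. This curve is not maximal, and it is non-rh by \cite{ABBR}. For each canonical section, the $g$ slopes at the center, increased by $1$, are nonnegative integers with sum at most $2g-2$. For $N$ sections, at least half of the sticks thus receive a vector in $\mathbb Z_{\ge0}^N$ with sum at most $4N$. Injectivity requires these vectors to be distinct, so $g/2\le\binom{5N}{N}\le32^N$. Hence $N$ cannot be bounded independently of $g$.
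\end{remark}

\section{Constructing canonical embeddings in higher genus}\label{sec:higher}

The fifteen sections have separate tasks on each block. Five embed the classes of edges in series, six separate these classes, three supply slope $2$ on the bridges, and one is constant. If $\Gamma$ is $3$-edge-connected there are no bridges, and the first task takes eight sections.

\subsection{Necklaces, beads and strings}
Two edges of a block are \emph{in series} if they lie on the same cycles. A \emph{necklace} is the union of the closed edges of a series class. Deleting its open edges leaves bridgeless components, its \emph{beads}, which alternate cyclically with the edges. A bead is either a single port, and then called trivial, or meets the necklace in two distinct \emph{terminals}. Its \emph{width} $w(D)$ is the distance in $D$ between the terminals, and is $0$ for a port. Removing one bead from the cyclic arrangement leaves a \emph{string} $e_0,D_1,e_1,\dots,D_m,e_m$.

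Let $D$ be a nontrivial bead, and join its terminals by an auxiliary edge $e_*$. This edge lies in no $2$-edge cut. Replacing each maximal string that avoids $e_*$ by one edge gives a $3$-edge-connected trivalent graph $G_D$. It is either simple or the theta graph. Thus $D$ arises from $G_D-e_*$ by substituting strings whose beads are smaller than $D$.

\begin{lemma}\label{lem:root}
If $\Gamma$ is maximal and non-rh, one of the following holds.
\begin{itemize}
\item[(R1)] Some vertex meets three bridges.
\item[(R2)] $\Gamma$ is $3$-edge-connected.
\item[(R3)] In some necklace, a shortest edge is shorter than the sum of the others.
\item[(R4)] Some necklace consists of two edges of equal length and has a nontrivial bead $D$ with $G_D$ simple.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose not. Then every necklace has one edge or two equal edges. In the second case each bead is a port, or consists of two strings joining its terminals. By induction, each such bead has an involution that exchanges the terminals, fixes all ports, and has a tree as quotient: reverse both strings. Hence a block containing a two-edge necklace has an involution that fixes its ports and has a tree as quotient. Since (R2) fails, every other block is a loop, and we take its reflection. Extend by the identity on the bridges. Theorem~\ref{thm:abbr} shows that $\Gamma$ is rh.
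\end{proof}

A \emph{tent on a string} is a function $\min(L,R)$ on the union of its closed edges, given by \emph{data} $(\alpha,\alpha')$ and a positive \emph{weight} for each nontrivial bead. Here $L$ is $\alpha$ plus the length of the string from its first end, with each bead counted by its weight. Likewise $R$ is $\alpha'$ plus the length from its last end.

Let $\theta$ be a tent whose weights are the widths. A nontrivial bead is \emph{balanced} if $\theta$ agrees at its terminals. At most one bead is balanced.

\begin{lemma}\label{lem:string}
Let $\theta$ have data $(\alpha,\alpha')$, and let $\beta-\beta'\ne\alpha-\alpha'$. There is a tent $\eta$ with data $(\beta,\beta')$ such that $(\theta,\eta)$ is injective. Its weight at the balanced bead is the width, and its other weights are arbitrarily small.
\end{lemma}

\begin{proof}
If a tent has equal values at $x<y$, it is given by $L$ at $x$ and by $R$ at $y$. Let $w_k,w'_k$ be the weights of $\theta,\eta$. If both tents have equal values at $x$ and $y$, subtraction gives
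\[(\alpha-\alpha')-(\beta-\beta')+\sum_{D_k\text{ before }x}(w_k-w'_k)-\sum_{D_k\text{ after }y}(w_k-w'_k)=0.\]
Each of these finitely many equations is either false or involves a freely chosen weight. General small weights violate them all.
\end{proof}

\subsection{Three level functions}
A \emph{level function} on a graph assigns to each edge a value in $\RR\cup\{\infty\}$, so that every edge of finite level $h$ lies on a cycle with all levels at most $h$. The level of a vertex is the least level of its edges.

Let $T$ be a spanning tree, rooted at the midpoint of an edge $e_*$. An edge outside $T$ is \emph{vertical} if one of its ends lies on the path from the other end to the root.

The next proof combines two ideas from graph theory. One is the three-coloring of the edges outside a spanning tree used by DeVos, Johnson and Seymour \cite{DJS}. The other is adding ears while preserving $3$-edge-connectivity, as in \cite{MNS}.

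\begin{lemma}\label{lem:levels}
Let $G$ be simple, trivalent and $3$-edge-connected, with $T$ and $e_*$ as above. There are level functions $\lambda_1,\lambda_2,\lambda_3$ with the following properties.
\begin{enumerate}
\item All three are finite on $T$. On each other edge exactly one is infinite.
\item If $\lambda_i(vv')=\infty$ and $vv'$ is not vertical, then $\lambda_i(v)\ne\lambda_i(v')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We order the edges outside $T$ as $p_1,p_2,\dots$. Write $\gamma_k$ for the fundamental cycle of $p_k$, and put $G_k=\gamma_1\cup\dots\cup\gamma_k$. Choose $\gamma_1$ through $e_*$ with the fewest edges. All its chords are then vertical. Put $P_1=\gamma_1$, and regard all its vertices as interior.

Given $G_k$, extend an unused edge from both ends along $T$ until it meets $G_k$. We call the result its \emph{ear}, and the two endpoints its \emph{feet}. They are bivalent in $G_k$. For $k=1$, admit the ear if its feet are distinct and are not the two ends of $p_1$. For $k\ge2$, admit it if its feet lie on different \emph{branches}, that is, maximal paths with bivalent interior vertices.

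An admissible ear exists if $G_k\ne G$. For $k\ge2$, choose a branch with an interior vertex, and consider the vertices whose tree path first meets $G_k$ in the interior of this branch. Exactly two edges of $G_k$ leave this set, and a third edge leaving it has an admissible ear. For $k=1$, use the two ends of $p_1$ in place of the interior of a branch. Let $P_{k+1}$, the ear of $p_{k+1}$, be an admissible ear with the fewest edges.

Color each ear, together with its edge $p_k$ and cycle $\gamma_k$, with one of three colors. Avoid the colors of the at most two earlier ears that have its feet as interior vertices. Let $\lambda_i(e)$ be the least $k$ such that $e\subset\gamma_k$ and $\gamma_k$ does not have color $i$, or $\infty$ if there is none. This is a level function.

For $k\ge2$, we claim that each branch of $G_k$ either lies in some $P_m$ and contains $p_m$, or has all its edges on cycles of two colors. This is clear for $k=2$. If a new foot divides a branch of the first kind, the new fundamental cycle runs through the whole part that does not contain $p_m$, and its color differs from that of $P_m$. The claim follows by induction. In $G$ the branches are single edges, which proves (1).

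Every vertex lies on exactly two ears, and they have different colors. Let $p_k$ have color $i$, let $v$ be one of its ends, and let $P_m$ be the other ear at $v$. Then $\lambda_i(v)=m$. Indeed, if $m<k$, then $\gamma_m$ is the first cycle through $v$. If $m>k$, every fundamental cycle through $v$ other than $\gamma_k$ uses the edge of $P_m$ at $v$.

Suppose that both ends of $p_k$ give the same $m$. If $m>k$, they are the feet of $P_m$, which contradicts admissibility. So $m<k$, and both ends are interior to $P_m$. If $m=1$, or if they lie on the same side of $p_m$, then $p_k$ is vertical. Otherwise, at step $m$ the ear of $p_k$ had the same feet as $P_m$ and, since $G$ is simple, fewer edges. This contradiction proves (2).
\end{proof}

For the theta graph with $T=\{e_*\}$, property (1) holds with levels $0$ and $\infty$: let $\lambda_1$ and $\lambda_2$ each be infinite on one of the two other edges.

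\subsection{Embedding the necklaces}
Call a tuple $F$ of local sections on a block \emph{adequate} if it is injective on every necklace and has a coordinate of slope $\pm1$ on every linear segment. Here we do not divide by the diagonal.

\begin{proposition}\label{prop:necklaces}
Let $B$ be a block of a maximal curve of genus at least $3$.
\begin{enumerate}
\item For every port $o$ there is an adequate $5$-tuple with bridge slopes $-2,-1,1,1,1$ at $o$, whose second function attains its minimum at $o$.
\item If $B$ contains a necklace as in {\rm(R3)} or {\rm(R4)}, there is an adequate $5$-tuple.
\item In case {\rm(R2)} there is an adequate $8$-tuple.
\end{enumerate}
All unspecified bridge slopes can be taken to be $-1$.
\end{proposition}

\begin{proof}
We specify a function $f$ by its values at the vertices and a \emph{ceiling} $h\in\RR\cup\{\infty\}$ for each necklace. On an edge $xx'$ of length $\lambda$, it equals
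\[\min\big(f(x)+s,\ f(x')+\lambda-s,\ h\big).\]
We call $f$ \emph{flat} on the necklace if $h$ is finite. In that case its value at a port will be $h$, and its value at any other vertex will be $h$ minus a small nonnegative amount. All quantities called small are chosen so that their total is negligible compared with the shortest edge.

\emph{The recursive step.} Suppose that a necklace has been treated. Call one of its nontrivial beads $D$ \emph{prepared} if the following hold.
\begin{itemize}
\item Three functions are flat on the necklace. Their values at the terminals are still to be chosen.
\item A fourth function, the \emph{leader} $\theta$, is a tent with weight $w(D)$ at $D$. If $G_D$ is the theta graph, its two terminal values differ.
\item The fifth function is flat, or is a tent whose terminal values have small difference.
\end{itemize}
We now treat the strings of $D$.

Let $u,u'$ be the terminals. On the edges of these strings put $\theta=\min(\theta(u)+\Delta_u,\theta(u')+\Delta_{u'})$, with distances taken in $D$. This is a tent on each string, with the widths as weights. For each vertex of $G_D$ other than $u,u'$, choose a string along which a minimizing path arrives. Together with $e_*$ these strings form a spanning tree $T$. On $T-e_*$, the function $\theta$ increases strictly away from the root.

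For the three flat functions, use the level functions of $(G_D,T)$ as ceilings. Multiply them by small positive numbers, and translate them so that the level of $e_*$ is the ceiling already fixed outside $D$. Use the levels of the vertices as values.

Make the fifth function flat on all strings of $D$ with one common ceiling. This is its ceiling outside $D$ if that is finite, and its larger terminal value otherwise. At vertices of $G_D$ where it has no value yet, give it the value of the ceiling.

On a string in $T$, the leader is injective and the other four functions are flat. Its nontrivial beads are therefore prepared. On a string outside $T$, exactly one function $\eta$ besides the leader has infinite ceiling. The differences of the end values of $\theta$ and of $\eta$ are not both zero. For simple $G_D$ this follows from Lemma~\ref{lem:levels}(2), because $\theta$ has different values at the ends of a vertical edge. For the theta graph it is part of being prepared. With general small scaling factors, the two differences are thus unequal.

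Define $\eta$ on this string by Lemma~\ref{lem:string}. The unbalanced beads are prepared with leader $\theta$. At the balanced bead, if there is one, $\eta$ has different terminal values and uses the true width. So this bead is prepared with leader $\eta$ and fifth function $\theta$. We continue until all beads are trivial. The resulting tuple is injective on each necklace, and there the leader has slope $\pm1$.

We check the hypothesis of Lemma~\ref{lem:dist}. For each function, the ceilings form a level function on every $G_D$; for the fifth function we use that $G_D-e_*$ is bridgeless. The necklaces and the graphs $G_D$ are joined in the pattern of a tree, so the corresponding cycles patch together. Hence every edge with finite ceiling $h$ lies on a cycle of $B$ on which the function is at most $h$. This covers all points where a ceiling is attained. Every other point has a negative slope, by the formula on edges, the formula for a tent, or the distance formula for a leader. The only exceptions will be ports at which the construction starts.

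\emph{Proof of (1).} Cut the necklace through $o$ at $o$. Make three functions flat on it with ceiling $0$. Take tents $\theta,\eta$ from Lemma~\ref{lem:string}, with data $(0,0)$ and $(\delta,0)$ for a small $\delta>0$. All nontrivial beads are prepared, and we run the recursion.

Finally, replace $\eta$ by $2s$ on the initial segment $0\le s\le\delta$, which makes it continuous on $B$. Injectivity on the necklace persists, since the only other point with $\theta=s$ has $\eta=s$. Both $\theta$ and $\eta$ have their strict minimum at $o$, and Lemma~\ref{lem:dist} applies to $\theta$ with $Q=\{o\}$. It applies to $\eta$ after stretching the initial segment to twice its length. The approximating functions in that lemma equal $\Delta_o$ on this segment and near $o$. Compressing the segment again gives the slopes $2$ and $1$ at $o$, which allow the bridge slope $-2$.

\emph{Proof of (2).} Let $e$ be a shortest edge of the necklace, of length $\lambda$, and let $D,D'$ be the beads at its ends. In case (R3) put $\delta=0$. In case (R4) let $G_D$ be simple and take a small $\delta>0$. The other edges, with the beads between them, form a chain $\Sigma$ from $D'$ to $D$, which we treat as a string. The total length $\mu$ of these edges satisfies $\mu+\delta>\lambda$.

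Make three functions flat with ceiling $0$. On $e$, let $\theta$ and $\eta$ be arc length from $D$ and from $D'$. On $\Sigma$, take the tents of Lemma~\ref{lem:string} with data $(\lambda+w(D'),\delta)$ and $(0,\lambda+w(D))$. At a point of $\Sigma$ at edge length $s$ from $D'$,
\[\theta\ge\min(\lambda+w(D')+s,\ \delta+\mu-s),\qquad \eta\ge\min(s,\ \lambda+w(D)+\mu-s).\]
Thus $\theta+\eta=\lambda$ on $e$, and $\theta+\eta>\lambda$ on the rest of the necklace. So $(\theta,\eta)$ is injective on the necklace.

If $D'$ is nontrivial, it is prepared with leader $\theta$. If $D$ is nontrivial, it is prepared with leader $\eta$. If one of them is a port, put it in the set $Q$ for the function that vanishes there. Now run the recursion, with one change in case (R4). There $\theta$ has terminal values $0$ and $\delta$ on $D$. As $G_D$ is $3$-connected, it has a cycle through the first terminal that avoids the second. Give $\theta$ ceiling $0$ on this cycle and $\delta$ on the other strings of $D$, and use the levels of the vertices as values. Lemma~\ref{lem:dist} then applies to all five functions.

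\emph{Proof of (3).} Here $\Gamma$ is simple and each necklace is one edge. Fix an edge $p$. Choose two internally disjoint paths between its ends in $\Gamma-p$, with the least total number of edges. They give chordless cycles $\gamma,\gamma'$ whose only common edge is $p$.

Put $\theta=\Delta_\gamma$. Let $T$ consist of $\gamma-p$ and a forest of shortest paths to $\gamma$, with root on $\gamma-p$. Define three more functions from small multiples of the level functions, as above. On the edges of the forest, $\theta$ is injective. It has different values at the ends of every vertical edge, because $\gamma$ has no chord. So every edge outside $T\cup\gamma$ carries two tents with different offsets. These four functions therefore embed each edge not on $\gamma$. Since $p$ is not vertical, one of them is a tent on $p$ with nonzero offset. Repeat the construction for $\gamma'$, with a scaling that gives a different offset on $p$.
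\end{proof}

\subsection{Separating the necklaces}
We use depth-first search, the standard tool for finding $2$-edge cuts.

\begin{lemma}\label{lem:separate}
If $F$ is adequate on $B$, there are six local sections which together with $F$ are injective on $B$. They have all bridge slopes $1$ and are locally constant at the ports.
\end{lemma}

\begin{proof}
If $B$ is a loop, take constants. Otherwise choose a depth-first spanning tree. Each edge $p$ outside it joins a vertex, its \emph{tail}, to an ancestor, its \emph{head}. Number these edges in three ways: $r_1$ follows the preorder of the tails, $r_2$ is the reverse of $r_1$, and $r_3$ lists the deepest heads first. For $x\in B$ let $Z(x)$ be the set of $p$ whose fundamental cycle $\gamma_p$ contains $x$. Put $r_j(x)=\min_{Z(x)}r_j$. Then
\begin{equation}\label{eq:dfs}
Z(x)=\{p:\ r_j(p)\ge r_j(x)\text{ for }j=1,2,3\}.
\end{equation}
Indeed, for $x$ in the tree, $p\in Z(x)$ means that the tail of $p$ lies in the subtree at $x$ and its head is no deeper than $x$. Subtrees are intervals in preorder, so \eqref{eq:dfs} follows. If $x$ is interior to an edge $p$ outside the tree, the first two inequalities single out $p$.

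Edges with the same set $Z$ are in series. Each vertex has the same set $Z$ as one of its edges: the edge to its only child if it is a head, and the edge to its parent otherwise. By \eqref{eq:dfs}, two points with the same triple $r=(r_1,r_2,r_3)$ therefore lie on a common necklace.

Let $\Phi^\epsilon$ have the coordinates $\min_p(\epsilon r_j(p)+\Delta_{\gamma_p})$. These are local sections by Lemma~\ref{lem:dist}. For small $\epsilon$ they are locally constant at the ports. Moreover, $\Phi^\epsilon=\epsilon r$ at the vertices and at all points at distance at least $g\epsilon$ from the vertices. We claim that $(F,\Phi^\epsilon,\Phi^{\epsilon^2})$ is injective for small $\epsilon$.

Otherwise, take pairs $x_\epsilon\ne y_\epsilon$ with equal images along a sequence $\epsilon\to0$. We may assume that they lie on fixed edges $e,e'$ and converge to $x,y$ from fixed sides, at distances $s,s'$. Since $F$ is adequate, $e$ and $e'$ are not in series. Also $F(x)=F(y)$, and $F$ has nonzero one-sided derivatives, so $s'=\kappa s$ for a constant $\kappa>0$.

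If $s/\epsilon^2$ is unbounded, then $\Phi^{\epsilon^2}$ gives $r(e)=r(e')$, a contradiction. So $s=O(\epsilon^2)$, and $\Phi^\epsilon$ gives $r(x)=r(y)$. Then $x$ and $y$ lie on one necklace, hence $x=y$. This point is a vertex, and $s,s'>0$. The $j$-th coordinate of $\Phi^\epsilon(x_\epsilon)-\Phi^\epsilon(x)$ is $0$ if $r_j(e)=r_j(x)$, and is $s$ otherwise. Thus $r_j(e)=r_j(x)$ if and only if $r_j(e')=r_j(x)$. Every cycle through $x$ contains $e$ or $e'$, so both equalities hold for all $j$. Again $r(e)=r(e')$, a contradiction.
\end{proof}

\subsection{Even slopes on the bridges}

\begin{lemma}\label{lem:even}
Let $W,Q$ be disjoint sets of ports of a block $B$ with $|W|<g(B)+|Q|$. There is a local section with bridge slope $2$ on $W$, $-1$ on $Q$, and $1$ at the other ports.
\end{lemma}

\begin{proof}
If $W$ is empty, take a constant. Otherwise, attach a lollipop at each point of $Q$ to the block of $\Gamma_k$ corresponding to $B$. A curve with this skeleton has genus greater than $|W|$. It therefore has a nonzero canonical section vanishing at a chosen point over each $w\in W$. Restrict its tropicalization to the block.

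The two slopes at a point of $W$ have sum at most $-1$, so we may add the bridge slope $2$. At a port outside $W\cup Q$ we may add the bridge slope $1$. Neither creates a vertex as in Theorem~\ref{thm:muw}(2), whose only positive slope is at least $3$. The slope into a lollipop is at least $-1$ and may be lowered to $-1$. After normalization, these functions have a convergent subsequence, since their slopes and numbers of linear segments are bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
In case (R2), Proposition~\ref{prop:necklaces}, Lemma~\ref{lem:separate} and the zero function give a faithful tuple of $8+6+1$ robust functions. Otherwise, take as root the piece supplied by Lemma~\ref{lem:root}, and orient the bridges away from it. We construct fifteen local sections on each piece with the following properties.
\begin{itemize}
\item[(a)] They are faithful on the piece.
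\item[(b)] On the incoming bridge, if there is one, one bridge slope is $-2$, two are $-1$, and twelve are $1$. For some $i,j$ with bridge slopes $-1$ and $1$, the function $f_i-f_j$ attains its minimum over the piece at this bridge.
\item[(c)] On each outgoing bridge, one slope is $2$, five are $1$, and nine are $-1$. Some difference $f_i-f_j$ has positive slope along this bridge and nonpositive slopes along the other two edges at its initial vertex.
\end{itemize}

\emph{Blocks.} Take the five functions of Proposition~\ref{prop:necklaces}, the six of Lemma~\ref{lem:separate}, and the zero function. They satisfy (a), and the minimum condition in (b). Divide the outgoing ports as evenly as possible into $W_1,W_2,W_3$, with $W_1$ largest. Apply Lemma~\ref{lem:even} to each $W_i$, taking for $Q$ the other outgoing ports and, for $i=1$, also the incoming port. Then $|W_i|\le|Q|$, unless the block is the root and has a single port. In that case its genus is at least $2$. So the lemma applies, and (b) holds.

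At each outgoing port keep the slope $2$, keep the slope $1$ for five functions from Lemma~\ref{lem:separate}, and lower all other slopes to $-1$. One of these five, minus the zero function, gives (c).

\emph{Vertices.} At a piece that is a vertex other than the root, list the incoming bridge first. Take the slopes $(-2,2,1)$, $(-1,-1,2)$ and $(-1,1,1)$ once each, $(1,1,-1)$ four times, $(1,-1,1)$ three times, and $(1,-1,-1)$ five times. The successive differences of the first three are $(-1,3,-1)$ and $(0,-2,1)$, as required in (c). If the root is a vertex, take each permutation of $(2,-1,-1)$ and of $(-1,1,1)$ once, and each permutation of $(1,-1,-1)$ three times. Differences such as $(3,-3,0)$ give (c).

\emph{Gluing.} We attach the pieces one at a time. Suppose that a connected union $\Gamma'$ containing the root has been embedded by $f$. Let $b$ be a bridge from $w\in\Gamma'$ to a new piece $P$, and take $i,j$ from (c). Choose three indices $\nu\ne i,j$ with slope $1$ along $b$. For each of them, change the slope to $-1$ at a small distance $\tau_\nu$ from $w$. Extend the other functions linearly. By (b), after renumbering, the slopes at the far end match the local sections on $P$. Call the extended map $f^\tau$. It preserves length on $b$, where the slopes $2$ and $1$ both occur.

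For $\tau=0$, the map is injective on $b\cup P$, by (a) and (b). By (c), all $f^\tau$ are injective on a fixed open neighborhood $N$ of $w$ in $\Gamma'\cup b$. The image under $f^0$ of the complement of $N$ is compact and misses $f(w)$. Hence, for small $\tau$, no point of $b$ within distance $\max\tau_\nu$ of $w$ has the same image as another point.

Beyond this initial segment, $f^\tau$ is the translate of $f^0$ by $2\sum\tau_\nu\mathbf e_\nu$, where the $\mathbf e_\nu$ are coordinate vectors. These translations fill an open subset of a three-dimensional subspace. The translations that cause an intersection with $f(\Gamma')$ lie in $f(\Gamma')-f^0(b\cup P)$, a polyhedral set of dimension at most two. So $f^\tau$ is injective for general small $\tau$.

We obtain a faithful tuple of fifteen robust functions on $\Gamma$, and Proposition~\ref{prop:lift} gives $n(\Gamma)\le14$. If $g\ge15$, repeat functions to obtain a $g$-tuple and choose lifts that span. These lifts form a basis.\qed

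\end{document}
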